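\documentclass{amsart}
\usepackage{amssymb}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\e{\varepsilon}
\def\Hom{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Orbit transfer and Schubert positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Schur positivity inequalities of Lam, Postnikov and
Pylyavskyy to branching from a semisimple group $G$ to a symmetric
subgroup $K$. If the difference of two closed $K$-orbits on the flag
variety is Schubert-positive and the smaller orbit is
multiplicity-free, then all the corresponding differences of branching
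multiplicities are non-negative. A dilated inequality holds for every
symmetric pair. For minuscule Levi subgroups in types $A$, $D$, $E_6$
and $E_7$ we prove the converse and classify these inequalities by
noncrossing matchings of roots. In type $A$ we obtain a
Littlewood--Richardson rule under which the
Lam--Postnikov--Pylyavskyy conjecture is an inclusion of sets.
\end{abstract}
\maketitle

\section{Introduction}

The Littlewood--Richardson coefficients are the structure constants of
the Schur functions. They are also the multiplicities for restriction
from $GL_{p+q}$ to $GL_p\times GL_q$. Several problems about them ask
when a difference
\begin{equation}\label{eq:diff}
s_{\lambda'}s_{\mu'}-s_\lambda s_\mu
\end{equation}
is Schur-positive. (Primes never denote conjugation here.) Lam and
Pylyavskyy~\cite{LP} showed by cell transfer that (\ref{eq:diff}) is
monomial-positive when $\lambda'$ and $\mu'$ are the union and
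intersection of $\lambda$ and $\mu$. Schur positivity was proved
in~\cite{LPP}. A more general conjecture of Lam, Postnikov and
Pylyavskyy, recorded in~\cite{DP}, was recently proved by
Speyer~\cite{Spe}; see~\cite{Fou} for a second proof and~\cite{LN} for
skew shapes. The paper~\cite{LP} closes by noting the lack of a simple
combinatorial reason for Schur positivity, and by asking where else it
occurs.

Our aim is to give such a reason, in a form that makes sense in every
Lie type. In all these inequalities for straight shapes, the pairs
$(\lambda,\mu)$ and $(\lambda',\mu')$ are two ways of colouring one
list of columns red and blue. A colouring is the same thing as a closed
orbit of $GL_p\times GL_q$ on the flag variety. For any symmetric
subgroup $K\subset G$, a closed $K$-orbit $Q$ likewise determines a
family of branching multiplicities $b_Q(\nu,\gamma)$.

Our main result is the {\it orbit transfer theorem}
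(Theorem~\ref{thm:main}). Suppose that every Schubert class occurring
in $[Q]$ occurs in $[Q']$. Then
$b_Q(\nu,\gamma)\leq b_{Q'}(2\nu,2\gamma)$ for all $\nu$ and $\gamma$,
and if $[Q]$ is multiplicity-free then
\begin{equation}\label{eq:ineq}
b_Q(\nu,\gamma)\leq b_{Q'}(\nu,\gamma).
\end{equation}
For minuscule Levi subgroups of simply laced groups, we show that
(\ref{eq:ineq}) holds for all $\nu,\gamma$ if and only if $[Q']-[Q]$ is
Schubert-positive, and we determine when this happens
(Theorem~\ref{thm:iff}). There the two sides of (\ref{eq:ineq}) count
sets of crystal elements, and the first set is contained in the second.
Speyer's theorem follows from the case of type $A$.

To our knowledge these two theorems are new. Branching laws of other
kinds for symmetric pairs are given in~\cite{Kos,Fei}. Our tools are
the Demazure filtrations of~\cite{Mat,Jos,LLM} and Brion's work on
orbit closures~\cite{Br1,Br2}. The atoms of Section~\ref{sec:match}
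are known in type $A$~\cite{CJW}, and a closely related multiplicity
one statement appears in~\cite{AP}. Comparing colourings through
noncrossing matchings goes back to Rhoades and Skandera~\cite{RhS}, and
our noncrossing pairs of roots are the canonical $2$-roots of Green and
Xu~\cite{GX}.

\section{Orbits and Demazure Modules}

Let $G$ be a simply connected semisimple complex group, with Borel
subgroup $B$, maximal torus $T\subset B$, Weyl group $W$ and flag
variety $X=G/B$. We identify the weights and Weyl groups of different
Borel subgroups by conjugation. For $\lambda$ dominant, $V(\lambda)$ is
the irreducible module, $B(\lambda)$ is its crystal with highest
element $u_\lambda$, and $W_\lambda$ is the stabilizer of $\lambda$.
Let $L_\lambda$ be the line bundle with
$H^0(X,L_\lambda)=V(\lambda)^*$, and let $X_w=\overline{BwB}/B$.

Let $\theta$ be an involution of $G$. The group $K=G^\theta$ is
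connected and reductive, and has finitely many orbits on $X$. The Borel
subgroup $B_x$ of any $x\in X$ contains a $\theta$-stable maximal torus
$T_x$, and the stabilizer $K_x$ is the semidirect product of
$T_x^\theta$ and a connected unipotent group; see~\cite{Spr,RS}.

When working with a closed $K$-orbit $Q\subset X$, we choose $B$ so
that the base point lies in $Q$. Then $B_K=B\cap K$ is a Borel subgroup
of $K$.

\begin{definition}
For dominant weights $\nu,\gamma$ of $G$, put
\[
b_Q(\nu,\gamma)=\dim\Hom_{B_K}(\C_\gamma,V(\nu)).
\]
This is the multiplicity in $V(\nu)$ of the irreducible $K$-module with
highest weight $\gamma|_{B_K}$.
\end{definition}

\begin{example}\label{ex:LR}
Colour $1,\ldots,m$ red and blue, and let $K\subset SL_m$ preserve the
red and the blue coordinate subspaces. Let $Q$ be the orbit of the
standard flag. If $\gamma$ and $\nu$ are partitions of the same size
with at most $m$ parts, then $b_Q(\nu,\gamma)$ is the coefficient of
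$s_\nu$ in $s_{\gamma^{\rm red}}s_{\gamma^{\rm blue}}$. Here
$\gamma^{\rm red}$ and $\gamma^{\rm blue}$ consist of the parts of
$\gamma$ in the red and blue positions.
\end{example}

\begin{definition}
For $a\in W$ with $\ell(a)=\operatorname{codim}Q$, let $m_a(Q)$ be the
intersection number $[Q]\cdot[X_{a^{-1}}]$. These numbers are the
coefficients of $[Q]$ in the Schubert basis. The set of {\it atoms} of
$Q$ is $A(Q)=\{a\mid m_a(Q)\neq0\}$. A subvariety of $X$ is
{\it multiplicity-free} if its Schubert coefficients are all $0$ or
$1$.
\end{definition}

The {\it Demazure module} $V_w(\lambda)=H^0(X_w,L_\lambda)^*$ is a
$B$-submodule of $V(\lambda)$, with Demazure crystal
$B_w(\lambda)\subset B(\lambda)$. Both depend only on the coset
$wW_\lambda$. We use three known facts, for dominant $\gamma$ and
$\eta$.

\begin{itemize}
\item[(D1)] The subset $u_\gamma\otimes B(\eta)$ meets each connected
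component of $B(\gamma)\otimes B(\eta)$ in a Demazure
crystal~\cite{Jos,LLM}.
\item[(D2)] The $B$-module $\C_\gamma\otimes V(\eta)$ has a filtration
whose quotients are Demazure modules~\cite{Mat,vdK}.
\item[(D3)] The functor $\D M=H^0(X,G\times^BM^*)^*$ from $B$-modules
to $G$-modules is exact on short exact sequences of modules with such
filtrations. For $M=V_w(\lambda)$, the natural map $M\to\D M$ is the
inclusion in $V(\lambda)$; see~\cite{vdK}.
\end{itemize}

\begin{definition}
Write $V(\nu)^*=V(\eta)$, and let $\B(\nu,\gamma)$ be the set of
highest weight elements of $B(\gamma)\otimes B(\eta)$. For
$b\in\B(\nu,\gamma)$, let $B_{w_b}(\lambda_b)$ be the Demazure crystal
of (D1) containing $b$, with $w_b$ longest in its coset.
\end{definition}

These data do not involve $K$ or $Q$. Since Demazure characters are
linearly independent, the quotients in (D2) are the modules
$V_{w_b}(\lambda_b)$, one for each $b$.

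\section{The Orbit Transfer Theorem}

Fix a closed orbit $Q$. The multiplication map
$\mu_w:K\times^{B_K}X_w\to X$ is proper with image $KX_w$. Its fibre
over $gB$ is identified with $Q\cap gX_{w^{-1}}$.

\begin{lemma}\label{lem:onto}
We have $KX_w=X$ if and only if $w\geq a$ for some $a\in A(Q)$.
\end{lemma}

\begin{proof}
By Kleiman transversality, $Q$ meets a general translate of
$X_{w^{-1}}$ if and only if $[Q]\cdot[X_{w^{-1}}]\neq0$. The product of
$[X_{w^{-1}}]$ with the Schubert class dual to $[X_{a^{-1}}]$ is
effective, and is nonzero exactly when $a\leq w$.
\end{proof}

\begin{lemma}\label{lem:conn}
If $Q$ is multiplicity-free, then every $\mu_w$ has connected fibres.
\end{lemma}

\begin{proof}
Let $Y\subset X$ be a multiplicity-free subvariety. Brion
\cite[Theorem~1]{Br2} proved that $H^0(X,L)\to H^0(Y,L)$ is onto for
every globally generated line bundle $L$. Let $\pi:X\to G/P$ be the
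$\mathbb P^1$-bundle of a simple reflection $s$. Taking for $L$ the
pullbacks of ample bundles, we see that
$\mathcal O_{G/P}\to\pi_*\mathcal O_Y$ is onto. Hence $\pi|_Y$ has
connected fibres. The variety $\pi^{-1}\pi(Y)$ either equals $Y$ or has
class $\pi^*\pi_*[Y]$. It is multiplicity-free in both cases, since
$\pi^*\pi_*$ kills some Schubert classes and sends the others to
distinct Schubert classes.

It follows by induction that all the $KX_w$ are multiplicity-free.
Suppose that $\mu_w$ has connected fibres and that $ws>w$. The fibre of
$\mu_{ws}$ over $x$ is the image in $Q$ of $\mu_w^{-1}(l)$, where
$l=\pi^{-1}\pi(x)$. This is connected because $l\cap KX_w$ is
connected.
\end{proof}

Call a dominant weight $\lambda$ {\it spherical} if
$V(\lambda)^K\neq0$.

\begin{lemma}\label{lem:hom}
Let $w$ be longest in $wW_\lambda$. Then
$\Hom_{B_K}(V_w(\lambda),\C)$ has dimension at most one. If it is
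nonzero, then $KX_w=X$ and $2\lambda$ is spherical. If moreover $Q$ is
multiplicity-free, then $\lambda$ is spherical.
\end{lemma}

\begin{proof}
Put $Y=KX_w$, and let $Z\to Y$ be the finite map in the Stein
factorization of $\mu_w$. Then
\[
\Hom_{B_K}(V_w(\lambda),\C)=H^0(X_w,L_\lambda)^{B_K}
=H^0(Z,L_\lambda)^K.
\]
Let $Kx$ be the dense orbit of $Y$ and let $z\in Z$ lie over $x$. As
$Z$ is irreducible, $Kz$ is dense in $Z$. An invariant section is
therefore determined by its value at $z$, which proves the first claim.

Suppose that $f$ is a nonzero invariant section. Then $K_z$, which has
finite index in $K_x$, acts trivially on the fibre of $L_\lambda$. So
$\lambda$, viewed as a character of $T_x$, is trivial on the identity
component of $T_x^\theta$. This means $\theta\lambda=-\lambda$. The
parabolic subgroup $P\supset B_x$ defined by $\lambda$ is thus opposite
to $\theta(P)$, and
\[
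\mathfrak g=\mathfrak p+\theta\mathfrak p=\mathfrak p+\mathfrak k .
\]
Hence $Y$ maps onto $G/P$. By the choice of $w$, it is a union of
fibres of $X\to G/P$, so $Y=X$.

Since $\theta\lambda=-\lambda$, the character $2\lambda$ is trivial on
$T_x^\theta$ and so on $K_x$. Thus $L_{2\lambda}$ has a nonzero
invariant section over $Kx$, whose pullback is a multiple of $f^2$. As
$Z\to X$ is finite and onto and $X$ is normal, this section has no
poles. So $2\lambda$ is spherical. Finally, if $Q$ is
multiplicity-free then $Z=X$ by Lemma~\ref{lem:conn}, and $f$ itself is
a section on $X$.
\end{proof}

For $k=1,2$ define
\[
\B^k_Q(\nu,\gamma)=\{b\in\B(\nu,\gamma)\mid
k\lambda_b\text{ is spherical, and }w_b\geq a
\text{ for some }a\in A(Q)\}.
\]

\begin{proposition}\label{prop:rule}
We have
$\#\B^1_Q(\nu,\gamma)\leq b_Q(\nu,\gamma)\leq\#\B^2_Q(\nu,\gamma)$. If
$Q$ is multiplicity-free, then $b_Q(\nu,\gamma)=\#\B^1_Q(\nu,\gamma)$.
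\end{proposition}

\begin{proof}
Put $M=\C_\gamma\otimes V(\nu)^*$, so that
$b_Q(\nu,\gamma)=\dim\Hom_{B_K}(M,\C)$. Choose a filtration
$0=M_0\subset\cdots\subset M_n=M$ with
$M_j/M_{j-1}=V_{w_j}(\lambda_j)$, as in (D2). Left exactness gives
\[
b_Q(\nu,\gamma)\leq\sum_j\dim\Hom_{B_K}(V_{w_j}(\lambda_j),\C).
\]
By Lemmas~\ref{lem:onto} and~\ref{lem:hom}, the sum is at most
$\#\B^2_Q$, and at most $\#\B^1_Q$ in the multiplicity-free case.

By (D3), the $\D M_j$ filter the $G$-module $\D M$ with quotients
$V(\lambda_j)$. Suppose that $j$ corresponds to an element of $\B^1_Q$.
Choose a nonzero $K$-invariant linear form on $V(\lambda_j)$. Since
$KX_{w_j}=X$, it is nonzero on $V_{w_j}(\lambda_j)$. Since $K$ is
reductive, it extends from $\D M_j$ to a $K$-invariant form on $\D M$.
Pulling back to $M$ gives a $B_K$-invariant form which vanishes on
$M_{j-1}$ but not on $M_j$. The forms obtained for different $j$ are
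linearly independent, which proves the lower bound.
\end{proof}

\begin{theorem}[Orbit Transfer Theorem]\label{thm:main}
Let $Q,Q'$ be closed $K$-orbits with $A(Q)\subset A(Q')$; this holds in
particular if $[Q']-[Q]$ is Schubert-positive. Then for all dominant
$\nu$ and $\gamma$,
\[
b_Q(\nu,\gamma)\leq b_{Q'}(2\nu,2\gamma).
\]
If $Q$ is multiplicity-free, then
$b_Q(\nu,\gamma)\leq b_{Q'}(\nu,\gamma)$.
\end{theorem}

\begin{proof}
The second claim follows from Proposition~\ref{prop:rule} and the
inclusion $\B^1_Q(\nu,\gamma)\subset\B^1_{Q'}(\nu,\gamma)$.

For the first we use Kashiwara's similarity map~\cite{Kas}. Applied to
each factor, it gives an injection
$S:B(\gamma)\otimes B(\eta)\to B(2\gamma)\otimes B(2\eta)$ which doubles
weights and string lengths and satisfies $S\tilde f_i=\tilde f_i^2S$.
So $S$ embeds $\B(\nu,\gamma)$ in $\B(2\nu,2\gamma)$, with
$\lambda_{Sb}=2\lambda_b$. It sends the extremal element of weight
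$w_b\lambda_b$ in the component of $b$ to the extremal element of
weight $2w_b\lambda_b$ in the component of $Sb$. The latter thus lies
in $u_{2\gamma}\otimes B(2\eta)$, and so $w_{Sb}\geq w_b$. Hence $S$
embeds $\B^2_Q(\nu,\gamma)$ in $\B^1_{Q'}(2\nu,2\gamma)$, and
Proposition~\ref{prop:rule} applies again.
\end{proof}

\section{Colourings and Matchings}\label{sec:match}

Now let $G$ be simple and simply laced, with roots $\Phi$ of squared
length $2$ and positive roots $\Phi^+$. A {\it colouring} is a nonzero
weight $\e$ with $(\e,\alpha)\in\{0,\pm1\}$ for all $\alpha\in\Phi$. It
need not be dominant. A root is {\it odd} if $(\e,\alpha)\neq0$ and
{\it even} otherwise. Let $\theta$ fix $T$ and act on
$\mathfrak g_\alpha$ by $(-1)^{(\e,\alpha)}$. Then $K$ is the Levi
subgroup with the even roots. The orbit $Q_\e$ of the base point is
closed, and its codimension $d$ is the number of positive odd roots. We
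write $b_\e$ for $b_{Q_\e}$.

Colourings in one $W$-orbit give conjugate subgroups. After a
translation, their orbits $Q_\e$ are therefore closed orbits of a
single $K$. In type $A$ we recover Example~\ref{ex:LR}.

\begin{definition}
A {\it matching} of $\e$ is a sequence $R=(\beta_1,\ldots,\beta_r)$ of
pairwise orthogonal positive odd roots. Let $\Phi_j$ be the set of
roots orthogonal to $\beta_1,\ldots,\beta_{j-1}$. The matching is
{\it complete} if $\Phi_{r+1}$ has no odd root. It is
{\it noncrossing} if each $\beta_j$ is a simple root of
$\Phi_j\cap\Phi^+$.
\end{definition}

Say that a root $\alpha$ is {\it leading} if the first nonzero term of
$(\alpha,\beta_1),\ldots,(\alpha,\beta_r)$ is positive. The negatives
of the leading roots, together with $\Phi_{r+1}\cap\Phi^+$, form a
positive system. We write it as $w_R\Phi^+$, which defines $w_R\in W$.

\begin{lemma}\label{lem:roots}
Let $R$ be a matching of $\e$.
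\begin{enumerate}
\item A root outside $\pm R$ is non-orthogonal to at most two members
of $R$. The only roots in the span of $R$ are $\pm R$, and $R$ is part
of a base of $\Phi$.
\item If $R$ is complete, then $\ell(w_R)\geq d$, with equality if and
only if $R$ is noncrossing.
\item If $R$ is also a matching of $\e'\in W\e$, then it is complete
for $\e$ if and only if it is complete for $\e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\alpha\notin\pm R$ is non-orthogonal to three members
of $R$. The three reflections commute, and each changes $(\e,\alpha)$
by $\pm1$. Applying subsets of them gives two roots whose pairings with
$\e$ differ by $3$, which is impossible. So the projection of $\alpha$
to the span of $R$ has squared length at most $1$, and $\alpha$ is not
in that span. A base of the roots lying in a subspace always extends to
a base of $\Phi$.

(2) The leading roots in $\Phi_j\setminus\Phi_{j+1}$ are $\beta_j$ and
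a number of pairs $\{\alpha,\beta_j-\alpha\}$. Each pair contains
exactly one odd root and at least one positive root. Some pair contains
two positive roots precisely when $\beta_j$ is not simple in $\Phi_j$.
Now $\ell(w_R)$ counts the positive leading roots, and by completeness
$d$ counts the odd leading roots.

(3) By the same description, $\e$ and $\e'$ have equally many odd
leading roots. Completeness says that this number is $d$.
\end{proof}

\begin{proposition}\label{prop:atoms}
The orbit $Q_\e$ is multiplicity-free, and its atoms are the elements
$w_R$ for the complete noncrossing matchings $R$ of $\e$.
\end{proposition}

\begin{proof}
We use Cayley transforms, as in~\cite{RS}. Let $S$ be a set of
orthogonal positive odd roots, and let $u\in W$ satisfy
$u^{-1}S\subset-\Phi^+$. With $E_\beta$ a root vector, put
\[
x(S,u)=\prod_{\beta\in S}\exp(E_\beta)\,uB\ \in X_u .
\]
The subgroups $G_\beta\cong SL_2$ attached to orthogonal roots commute.
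In each $G_\beta$ choose $c_\beta$ sending the two $T$-fixed points of
its flag variety to two points exchanged by $\theta$, in such a way
that $x(S,u)=cuB$ with $c=\prod_{\beta\in S}c_\beta$. For $x=x(S,u)$ we
may then take $T_x=cTc^{-1}$. After conjugating by $c^{-1}$, the roots
of $B_x$ are $u\Phi^+$, the involution acts on $T$ by
$\sigma=\prod_{\beta\in S}s_\beta$, and it still acts on
$\mathfrak g_\alpha$ by $(-1)^{(\e,\alpha)}$ when $\alpha\perp S$.

The orbit $Kx$ is open if and only if the nilradical of
$\mathfrak b_x$ contains no $(-1)$-eigenvector of $\theta$. This says:
\begin{itemize}
\item[($*$)] every root orthogonal to $S$ is even, and $\sigma$ sends
every other root of $u\Phi^+$ into $-u\Phi^+$.
\end{itemize}
If $R$ is complete and noncrossing, then $(R,w_R)$ satisfies ($*$), so
$KX_{w_R}=X$. As $\ell(w_R)=d$, Lemma~\ref{lem:onto} shows that $w_R$
is an atom.

Conversely, let $a$ be an atom and fix a reduced word for it. Since
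$KX_a=X$ and $\ell(a)=d$, the dimension of $KX_u$ grows at every step
as $u$ runs through the prefixes. We claim that the dense orbit of
$KX_u$ contains some $x=x(S,u)$. For $u=1$ take $S=\emptyset$. Let
$s_i$ be the next letter and $\alpha=u\alpha_i\in\Phi^+$. Let $l$ be
the fibre through $x$ of the $\mathbb P^1$-bundle of $s_i$. We have
$\alpha\notin\pm S$, so $\sigma\alpha\neq-\alpha$ by
Lemma~\ref{lem:roots}(1). There are four cases, in which root vectors
are taken for $T_x$.
\begin{itemize}
\item If $\alpha\perp S$ is even, then $G_\alpha\subset K$ and
$l\subset Kx$.
\item If $\alpha\perp S$ is odd, then the maximal torus of $G_\alpha$
lies in $K$ and has a dense orbit on $l$, containing
$x(S\cup\{\alpha\},us_i)$.
\item If $\sigma\alpha\in-u\Phi^+$, then $E_{-\alpha}+\theta
E_{-\alpha}\in\mathfrak k$ moves $x$ along $l$, so
$l\subset\overline{Kx}$.
\item If $\sigma\alpha\in u\Phi^+\setminus\{\alpha\}$, then
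$E_\alpha+\theta E_\alpha\in\mathfrak k$ generates a group transitive
on $l\setminus\{x\}$, which contains $x(S,us_i)$.
\end{itemize}
The first and third cases do not occur, because the dimension grows.
The other two prove the claim.

Thus some pair $(S,a)$ satisfies ($*$). Let $\rho$ be the half-sum of
the positive roots, and put
\[
\xi=a\rho-\sigma a\rho=-\sum_{\beta\in S}t_\beta\beta .
\]
All $t_\beta$ are positive. By ($*$), $\xi$ is positive on each root of
$a\Phi^+$ not orthogonal to $S$. Order $S$ by weakly decreasing
$t_\beta$ to get a complete matching $R$. By Lemma~\ref{lem:roots}(1),
a root is leading exactly when $\xi$ is negative on it. So $a\Phi^+$
and $w_R\Phi^+$ agree outside $\Phi_{r+1}$, and
$d=\ell(a)\geq\ell(w_R)\geq d$. Equality forces $a=w_R$ and $R$
noncrossing.

Finally, $m_a(Q_\e)$ is the number of points in the fibre of $\mu_a$
over $x=x(R,a)$. The source of $\mu_a$ is irreducible, so the preimage
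of $Kx$ is one orbit and $K_x$ is transitive on this finite fibre. The
fibre contains the base point of $Q_\e$. Since $G$ is simply connected
and $R$ is part of a base, the formula
$\sigma(t)=t\prod_{\beta\in R}\beta^\vee(\beta(t))^{-1}$ gives
$T^\sigma=\bigcap_{\beta\in R}\ker\beta$. This group commutes with $c$,
so $T_x^\theta=T^\sigma\subset T$ fixes the base point. The unipotent
part of $K_x$ is connected and acts trivially on the fibre. Hence
$m_a(Q_\e)=1$.
\end{proof}

\begin{theorem}\label{thm:iff}
For colourings $\e$ and $\e'\in W\e$, the following are equivalent.
\begin{itemize}
\item[(a)] $b_\e(\nu,\gamma)\leq b_{\e'}(\nu,\gamma)$ for all dominant
$\nu$ and $\gamma$.
\item[(b)] $[Q_{\e'}]-[Q_\e]$ is Schubert-positive.
\item[(c)] Every noncrossing matching of $\e$ is a matching of $\e'$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:atoms} and Lemma~\ref{lem:roots}(3) show that (c)
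implies (b). Theorem~\ref{thm:main} shows that (b) implies (a).

Assume (a). Let $J$ be a connected subdiagram, with simple Lie algebra
$\mathfrak g_J$, and let $\lambda$ be a dominant element of its root
lattice. Choose $\gamma$ zero on $J$ and large on the other simple
roots. The weight space $V(\gamma+\lambda)_\gamma$ is the zero weight
space of the $\mathfrak g_J$-module $V_J(\lambda)$, and positive root
vectors outside $\mathfrak g_J$ kill it. So
$b_\e(\gamma+\lambda,\gamma)
=\dim V_J(\lambda)^{\mathfrak k\cap\mathfrak g_J}$. Therefore:
\begin{itemize}
\item[($**$)] a weight of $J$ which is spherical for $\e|_J$ is
spherical for $\e'|_J$.
\end{itemize}
Taking $J$ to be one node, we see that an $\e$-odd simple root is
$\e'$-odd. Let $(\beta_1,\ldots,\beta_k)$ be a noncrossing matching of
$\e$. By induction, assume that $\beta_1,\ldots,\beta_{k-1}$ are
$\e'$-odd. We may also assume that $\beta_k$ is not simple.

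{\it Type $A$.} Here $\beta_k=e_i-e_j$, and the earlier roots match the
positions between $i$ and $j$ among themselves. So $[i,j]$ has equally
many positions of each colour, say $h$. The weight $(1^h,(-1)^h)$ is
spherical exactly for such balanced colourings. By ($**$) the interval
is balanced for $\e'$ too, and so $\beta_k$ is $\e'$-odd.

{\it Type $D_n$ with $\e\in\{\pm\frac12\}^n$.} Exactly one of
$e_i\pm e_j$ is odd, so a matching uses disjoint pairs of positions. If
$\beta_k=e_i-e_j$, then $i,j$ are consecutive unused positions. Those
between them are matched among themselves by roots of the same form,
and we argue as in type $A$. If $\beta_k=e_i+e_j$, then $i<j$ are the
last two unused positions, and the other positions of $[i,n]$ are
matched among themselves. This interval gives a subdiagram $D_{2h}$.
The $GL_{2h}$-invariants in $\Lambda^{2h}\C^{4h}$ form a line. It lies
in one or the other irreducible half according to the product of the
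signs of the colouring. By ($**$), $\e$ and $\e'$ have the same product
of signs on $[i,n]$. They have the same product on each earlier pair,
and hence on $\{i,j\}$.

{\it Type $D_n$ with $\e=\pm e_i$, and types $E_6$, $E_7$.} We have
$k\leq2(\e,\e)$, so $k=2$, or $k=3$ in type $E_7$. Let $k=2$. By
inspection of the diagrams, a simple root of $\beta_1^\perp$ which is
not simple in $\Phi$ has the form $e_1+e_2$ in a subdiagram $D_h$ with
$h\geq3$ and $\beta_1=e_1-e_2$; compare~\cite{GX}. Both roots are odd,
so $\e$ restricts to some $\pm e_i$ there. The weight $2e_1$ of the
traceless quadratic forms is spherical for such a colouring, but not
for a half-spin weight or for zero. By ($**$), $\e'$ also restricts to
some $\pm e_j$. As $e_1-e_2$ is $\e'$-odd, so is $e_1+e_2$.

Let $k=3$. By Lemma~\ref{lem:roots}(3) there is a matching
$(\beta_1,\beta_2,\beta_3')$ of $\e'$. From $(\e,\e)=3/2$ we get
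$2\e=\pm\beta_1\pm\beta_2\pm\beta_3$, and similarly for $\e'$. So both
$\beta_3\pm\beta_3'$ lie in twice the weight lattice, whose nonzero
vectors have squared length at least $6$. One of them has squared
length at most $4$. Hence $\beta_3=\beta_3'$.
\end{proof}

\begin{example}
Let $G$ have type $E_6$, so that $K$ has type $D_5T_1$. Record a
colouring by its values on $\alpha_1,\ldots,\alpha_6$ in Bourbaki's
numbering. Up to order, the complete noncrossing matchings of three
colourings in $W\omega_1$ are as follows.
\[
\begin{array}{l|ll}
(0,1,0,-1,1,0)&\{\alpha_2,\alpha_5\},&
\{\alpha_4,\alpha_2+\alpha_4+\alpha_5\}\\
(0,1,0,0,-1,1)&\{\alpha_2,\alpha_5\},&\{\alpha_2,\alpha_6\}\\
(0,-1,0,0,1,0)&\{\alpha_2,\alpha_5\},&
\{\alpha_5,\alpha_4+\alpha_5+\alpha_6\}
\end{array}
\]
All these roots are odd for $\e'=(0,-1,0,1,-1,1)$. So
$b_\e(\nu,\gamma)\leq b_{\e'}(\nu,\gamma)$ for each of the three
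colourings $\e$ and all $\nu,\gamma$.
\end{example}

\section{Schur functions}

Take $G=SL_{2p}$ and a colouring with $p$ positions of each colour. A
complete noncrossing matching is then a noncrossing perfect matching of
$1,\ldots,2p$ whose arcs join opposite colours, listed so that inner
arcs precede the arcs enclosing them. The set $\B(\nu,\gamma)$ may be
identified with the Littlewood--Richardson tableaux that have at most
$2p$ rows, inner shape $\gamma$, and content
$(\nu_1-\nu_{2p},\ldots,\nu_1-\nu_1)$.

\begin{theorem}\label{thm:LR}
Let $\gamma,\nu$ be partitions of the same size with at most $2p$
parts. The coefficient of $s_\nu$ in
$s_{\gamma^{\rm red}}s_{\gamma^{\rm blue}}$ is the number of
$b\in\B(\nu,\gamma)$ such that
\begin{enumerate}
\item $\lambda_b=(a_1,\ldots,a_p,-a_p,\ldots,-a_1)$ for some integers
$a_i$, and
\item $w_b\geq w_R$ for some complete noncrossing matching $R$ of the
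colouring.
\end{enumerate}
\end{theorem}

\begin{proof}
The weights in (1) are the spherical ones. Combine Example~\ref{ex:LR}
with Propositions~\ref{prop:rule} and~\ref{prop:atoms}.
\end{proof}

\begin{example}
Let $\gamma=(1,1,0,0)$ and $\nu=(2,0,0,0)$. There are two elements $b$,
with $w_b\lambda_b=(1,1,-2,0)$ and $(-1,1,0,0)$. Only the second
satisfies (1). It satisfies (2) exactly when positions $1$ and $2$ have
different colours. Indeed $s_2$ occurs in $s_1s_1$ and not in $s_{11}$.
\end{example}

\begin{corollary}[Speyer~\cite{Spe}]
Let $\lambda,\mu,\lambda',\mu'\in\Z^n$ be partitions with
$\lambda+\mu=\lambda'+\mu'$. Suppose that $\lambda'_i-\lambda'_j$ lies
between $\lambda_i-\lambda_j$ and $\mu_i-\mu_j$ for all $i,j$. Then
{\rm(\ref{eq:diff})} is Schur-positive in $n$ variables.
\end{corollary}

\begin{proof}
Adding columns of height $n$, we may assume that all four partitions
have first part $p$. This multiplies (\ref{eq:diff}) by a power of
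$x_1\cdots x_n$. Put $\tau=\lambda+\mu$, $\delta=\lambda-\mu$ and
$\delta'=\lambda'-\mu'$. Then $\delta_i\equiv\delta'_i\pmod 2$ and
$|\delta'_i-\delta'_j|\leq|\delta_i-\delta_j|$. So there is a map
$f:\Z\to\Z$ with $|f(x+1)-f(x)|=1$ and $f(\delta_i)=\delta'_i$. As
$\delta_1=\delta_1'=0$, we have $f(0)=0$.

Let $\gamma$ list the $2p$ column heights of $\tau$. Colour them so
that the red columns form $\lambda$ and the blue ones form $\mu$. Let
$H(x)$ be the excess of red over blue among the first $x$ columns, so
that $H(\tau_i)=\delta_i$. Then $f\circ H$ is the excess function of a
second colouring, whose red and blue columns form $\lambda'$ and
$\mu'$.

An arc $(i,j)$ of a noncrossing matching of the first colouring has
$H(i-1)=H(j)$ and $H(i)=H(j-1)$. The same equalities hold for
$f\circ H$, so the arc joins opposite colours in the second colouring.
Thus every $b$ counted by Theorem~\ref{thm:LR} for the first colouring
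is counted for the second. Conjugating all partitions finishes the
proof.
\end{proof}

The union and intersection of~\cite{LP} correspond to
$\delta_i'=|\delta_i|$.

\section{Final Remarks}

The hypothesis of multiplicity-freeness in Theorem~\ref{thm:main}
cannot be dropped. Take $\mathfrak g=\mathfrak{so}_7$ and
$\mathfrak k=\mathfrak{so}_4\oplus\mathfrak{so}_3$. Let $Q$ and $Q'$ be
the closed orbits for which $\mathfrak{so}_3$ has positive root $e_1$
and $e_2$ respectively. Their volumes with respect to
$L_{(x_1,x_2,x_3)}$ are $2x_1(x_2^2-x_3^2)$ and $2x_2(x_1^2-x_3^2)$. In
fundamental weight coordinates $(a,b,c)$ the difference is
$2ab(a+b)+ac(a+2b+c)$, so
\[
[Q']-[Q]=4[X_{s_1s_2s_1}]+2[X_{s_2s_1s_3}].
\]
Yet for $\gamma=(1,0,0)$ and $\nu=(1,1,0)$ we have $b_Q=1$ and
$b_{Q'}=0$, since $\Lambda^2(\C^4\oplus\C^3)$ contains $\C^3$ and not
$\C^4$. It would be interesting to classify the undilated inequalities
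for all symmetric pairs.

Our rule treats straight shapes, and we do not obtain a rule of this
kind for the skew inequality of~\cite{LP,LPP}. There is also another
extension of (\ref{eq:diff}) to general Lie types, conjectured
in~\cite{DP,CFS}, which compares tensor products of $G$-modules. We do
not settle that conjecture.

\end{document}
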